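\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Greedy phase unwinding]{Greedy phase unwinding, or
root-exponential convergence without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Blaschke factorization, phase unwinding, greedy algorithm,
Hardy spaces, invariant subspaces, rate of convergence.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\sca}[1]{\left\langle #1\right\rangle}
\newcommand{\cnj}[1]{\overline{#1}}
\newcommand{\hardy}[1]{\mathsf{H}^{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study phase unwinding when the evaluation point is chosen greedily
at each step. For every function in $\hardy{q}$, $q>2$, the $L^2$
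error after $n$ steps is $O(\e^{-c\sqrt n})$, and a variant covers all
$q>1$. For polynomials of degree $N$ the error is
$O(\e^{-cn/\log N})$. No choice of the points improves the exponent
$\sqrt n$ by more than a logarithmic factor, even on a ball of smooth
functions. The upper bound also holds on the line, and in half-space
Hardy spaces with constants independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed of the phase unwinding expansion of
Coifman and Nahon~\cite{nahon,CS}. Starting from an analytic
function $f_0=f$ on the unit disk, one factors
\begin{equation*}
f_n-f_n(z_n)=v_{n+1}f_{n+1},
\end{equation*}
with $v_{n+1}$ inner and $f_{n+1}$ outer, and approximates $f$ by
\begin{equation*}
U_n=\sum_{k<n}f_k(z_k)\,v_1\cdots v_k+f_n(0)\,v_1\cdots v_n.
\end{equation*}
In the classical expansion all the $z_n$ are~0. Its convergence in
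$\hardy2$ is due to Qian~\cite{qian}, and in $\hardy p$, $1<p<\infty$,
to Coifman and Peyri\`ere~\cite{CP}. Nahon's experiments suggested an
exponential rate, and Coifman and Steinerberger~\cite{CS} asked for
the mechanism behind it. Both \cite{CS} and \cite{CP} point out that
the $z_n$ may be moved.

We show that this freedom gives a rate that is close to exponential
and requires no smoothness. If each $z_n$ is chosen to remove as much
energy as possible, up to a factor~2, then
\begin{equation*}
\|f-U_n\|_2\le C\e^{-c\sqrt n}\,\|f\|_q\qquad(q>2),
\end{equation*}
where $C$ and $c$ depend only on $q$. For a polynomial of degree $N$,
\begin{equation*}
\|f-U_n\|_2\le\exp\Bigl(-\frac{n}{6\log 64N}\Bigr)\|f\|_2 .
\end{equation*}
The expansion of any H\"older function converges absolutely and
uniformly. Conversely, for each large $n$ we construct a function in
the unit ball of $C^s$ such that
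\begin{equation*}
\|f-U_n\|_2\ge\exp\bigl(-C_s\sqrt n\,\log^{3/2}n\bigr)
\end{equation*}
for \emph{every} choice of the points. So the best worst-case rate of
unwinding is $\exp(-n^{1/2+o(1)})$, on every class between $C^s$ and
$\hardy q$. We also obtain the upper bound for an affine-covariant
unwinding on the line, and in several variables.

To our knowledge, no published rate for an unwinding expansion is
uniform on the unit ball of $\hardy\infty$. Qian's argument bounds the
remainder by the tail of the Fourier series. Greedy selection of
points was introduced by Qian and Wang~\cite{QW}. Their adaptive
Fourier decomposition and its refinements are known to have the rate
$n^{-1/2}$ on absolutely convergent sums of normalized reproducing
kernels (see~\cite{QWQW}). The exponential estimates of~\cite{LNX} for
polynomials come from factoring on larger disks, so the factors are no
longer inner. Our upper bounds rest on two known facts: Cartan's
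averaging identity from value distribution theory~\cite{hayman}, and
the uniform bound for projections on invariant subspaces used
in~\cite{CP}.

Note that $n$ counts factorizations, not parameters: the inner
functions may have any degree. Also, our upper bounds are false for
the classical choice $z_n=0$ (Section~\ref{examples}), and we do not
determine its rate for generic signals.

\section{Preliminaries and notation}

Integrals and norms on the torus $\mathbb T$ refer to the normalized
measure. Let $H$ be the Riesz projection. For $u$ inner,
$H_uf=uH(\cnj uf)$ is the projection on $u\hardy p$. As observed
in~\cite{CP}, the theorem of M.~Riesz gives
\begin{equation}\label{projection}
\|H_uf\|_p\le C_p\|f\|_p\qquad(1<p<\infty),
\end{equation}
with $C_p$ independent of $u$. The same holds on the line.

Outer factors are normalized to be positive at~0. Thus the outer
factor of $F$ takes the value $\exp\int\log|F|$ there. If
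$F\in\hardy p$, the inner factor of $F-w$ is a Blaschke product for
all $w$ outside a set of logarithmic capacity zero (Frostman,
Rudin~\cite{rudin1}), hence for almost every $w$ on any circle.

For $h>0$ we set
\begin{equation*}
T(r,h)=\int\log^+\frac{|r|}{h}
=\int_h^\infty\bigl|\{|r|>t\}\bigr|\,\frac{\dif t}{t},
\qquad \Phi(r)=\sup_{h>0}h^2\,T(r,h).
\end{equation*}
The inequality $\log^+x\le x^p/(\e p)$ and Fubini's theorem give
\begin{equation}\label{levels}
T(r,h)\le\frac{\|r\|_p^p}{\e p\,h^p}
\qquad\text{and}\qquad
\|r\|_2^2=4\int_0^\infty h^2\,T(r,h)\,\frac{\dif h}{h}.
\end{equation}
Cartan's identity rests on the formula
\begin{equation}\label{cartan}
\frac1{2\pi}\int_0^{2\pi}\log|\zeta-h\e^{\mi\alpha}|\,\dif\alpha
=\log h+\log^+\frac{|\zeta|}{h}.
\end{equation}

\section{Greedy unwinding on the torus}

\subsection{Unwinding with a moving point}

Let $f_0=f\in\hardy p$, $p>1$. An \emph{unwinding} of $f$ is given by
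complex numbers $c_n$ and the factorizations
\begin{equation*}
f_n-c_n=v_{n+1}f_{n+1},\qquad v_{n+1}\text{ inner},\quad
f_{n+1}\text{ outer}.
\end{equation*}
We write
\begin{equation*}
u_n=v_1\cdots v_n,\quad a_n=f_n(0),\quad r_n=f_n-a_n,\quad
w_n=c_n-a_n,
\end{equation*}
\begin{equation*}
U_n=\sum_{k<n}c_ku_k+a_nu_n,\qquad R_n=f-U_n=u_nr_n,\qquad
g_{n+1}=U_{n+1}-U_n.
\end{equation*}
If $r_n=0$ we take $c_n=a_n$ and stop; all later terms are~0.

The $u_n$ need not be orthogonal. Nevertheless every unwinding is a
decomposition along nested invariant subspaces.

\begin{lemma}\label{structure}
For $m\le n$ one has $R_n=H_{zu_n}f=H_{zu_n}R_m$. The functions
$g_1,\dots,g_n,R_n$ are mutually orthogonal, and
\begin{equation}\label{term}
g_{n+1}=a_{n+1}u_n\bigl(v_{n+1}-v_{n+1}(0)\bigr),\qquad
\|g_{n+1}\|_2^2=a_{n+1}^2-|w_n|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $R_n\in zu_n\hardy p$, while $U_m\in u_n\cnj{\hardy\infty}$
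for $m\le n$. This gives the first assertion, and shows that $R_n$ is
orthogonal to $g_1,\dots,g_n$. So is $g_{n+1}=R_n-R_{n+1}$. Finally
$g_{n+1}=u_n(w_n+a_{n+1}v_{n+1})$, and evaluating the factorization
at~0 gives $a_{n+1}v_{n+1}(0)=-w_n$.
\end{proof}

We say that step $n$ is \emph{balanced at level $h$} if $|w_n|=h$ and
$a_{n+1}\ge h\exp T(r_n,h)$.

\begin{lemma}\label{balanced}
For every $h>0$ there is a step balanced at level $h$. Any such step
satisfies
\begin{equation*}
1-|v_{n+1}(0)|^2\ge1-\e^{-2T(r_n,h)}
\qquad\text{and}\qquad\|g_{n+1}\|_2^2\ge2h^2\,T(r_n,h).
\end{equation*}
If $T(r_n,h)>0$, the step can be chosen so that $v_{n+1}$ is a
Blaschke product and $c_n=f_n(z_n)$ for some $z_n$ in the disk.
\end{lemma}

\begin{proof}
We have $\log a_{n+1}=\int\log|r_n-w_n|$. By~\eqref{cartan}, its mean
over the circle $|w_n|=h$ is $\log h+T(r_n,h)$. So the balanced
choices form a set of positive measure on this circle. The
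inequalities follow from $|v_{n+1}(0)|=h/a_{n+1}$ and~\eqref{term}.
For almost every choice $v_{n+1}$ is a Blaschke product. If
$T(r_n,h)>0$ it is not constant, and any of its zeros serves as $z_n$.
\end{proof}

\subsection{The greedy choice}

An unwinding is \emph{greedy} if, for all $n$,
\begin{equation}\label{greedy}
\|g_{n+1}\|_2^2\ge\Phi(r_n).
\end{equation}
By Lemma~\ref{balanced}, this holds if $c_n=f_n(z_n)$ and $z_n$ makes
$\|g_{n+1}\|_2^2$ at least half of its supremum over the disk. It also
holds if the step is balanced at a level $h$ with
$2h^2T(r_n,h)\ge\Phi(r_n)$.

\begin{theorem}\label{main}
Consider a greedy unwinding of $f\in\hardy2$. Then $U_n\to f$ in
$L^2$. Moreover:
\begin{enumerate}
\item if $f\in\hardy q$, $2<q<\infty$, then
$\|f-U_n\|_2\le C\e^{-c\sqrt n}\|f\|_q$, where $C,c>0$ depend only on
$q$;
\item if $f$ is a polynomial of degree $N\ge1$, then
$$\|f-U_n\|_2\le\exp\Bigl(-\frac{n}{6\log64N}\Bigr)\|f\|_2.$$
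\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{structure} and~\eqref{greedy} give
\begin{equation}\label{drop}
\|r_{n+1}\|_2^2\le\|r_n\|_2^2-\Phi(r_n).
\end{equation}
So $\Phi(r_n)\to0$, and hence $R_n\to0$ in measure. Since $R_n$
converges in $L^2$ by orthogonality, its limit is~0.

We now show that few levels carry the energy of $r=r_n$.
By~\eqref{levels} with $p=1$, the levels $h\le h_0=\|r\|_2/8$
contribute at most $\|r\|_2^2/4$ to the formula for $\|r\|_2^2$.
By~\eqref{levels} with $p=q$, so do the levels $h\ge h_1$, where
\begin{equation*}
\Bigl(\frac{h_1}{\|r\|_2}\Bigr)^{q-2}
=\frac{16}{q-2}\Bigl(\frac{\|r\|_q}{\|r\|_2}\Bigr)^q .
\end{equation*}
The remaining levels contribute at most $4\Phi(r)\log(h_1/h_0)$.
Therefore
\begin{equation}\label{gain}
\Phi(r)\ge\frac{\gamma\,\|r\|_2^2}{\log(\e\|r\|_q/\|r\|_2)},
\end{equation}
with $\gamma>0$ depending only on $q$.

By Lemma~\ref{structure} and~\eqref{projection},
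$\|r_n\|_q\le C_q\|f\|_q$. Set
$$\lambda_n=\log\bigl(\e C_q\|f\|_q/\|r_n\|_2\bigr)\ge1.$$
Then \eqref{drop} and \eqref{gain} give
$\lambda_{n+1}\ge\lambda_n+\gamma/(2\lambda_n)$. Hence
$\lambda_{n+1}^2\ge\lambda_n^2+\gamma$ and
$\lambda_n\ge\sqrt{\gamma n}$, which is~(1).

If $f$ is a polynomial of degree $N$, then $r_n=zH(\cnj{zu_n}f)$ is a
combination of $z,\dots,z^N$. So $T(r_n,h)=0$ for
$h\ge\sqrt N\|r_n\|_2$, and
$$\tfrac34\|r_n\|_2^2\le4\Phi(r_n)\log(8\sqrt N).$$
With~\eqref{drop} this gives
$\|r_{n+1}\|_2^2\le\bigl(1-\frac{3}{8\log64N}\bigr)\|r_n\|_2^2$, which
implies~(2).
\end{proof}

In case~(1), H\"older's inequality and~\eqref{projection} give a rate
of the same form in $L^p$ for all $p<q$. Also
$\sum\e^{c\sqrt n}|R_n|^2$ is integrable, so
$f-U_n=o(\e^{-c\sqrt n/2})$ almost everywhere.

\begin{corollary}\label{holder}
If $f\in\hardy\infty$ is H\"older continuous of some order
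$s\in(0,1)$, then, for any greedy unwinding,
$$\|f-U_n\|_\infty+|c_n|\le C\e^{-c\sqrt n}\|f\|_{C^s},$$
with $C,c>0$ depending only on $s$. In particular $f=\sum c_nu_n$ and
$\sum|c_n|<\infty$.
\end{corollary}

\begin{proof}
Let $\|f\|_{C^s}=1$ and $p=2/s$. By Jackson's theorem, $f=\sum_jP_j$,
where $P_j$ is a trigonometric polynomial of degree at most $2^j$ and
$\|P_j\|_\infty\le C2^{-js}$. Then $r_n=\sum_jzH(\cnj{zu_n}P_j)$. The
$j$th term is a polynomial of degree at most $2^j$, with $L^p$ norm at
most $C2^{-js}$. We apply Nikolskii's inequality
$\|P\|_\infty\le CN^{1/p}\|P\|_p$, valid in degree $N$, to the sum of
the terms $j\le J$ and to each later term. This gives
\begin{equation*}
\|r_n\|_\infty\le C\bigl(2^{Js/2}\|r_n\|_p+2^{-Js/2}\bigr)
\end{equation*}
for all $J\ge0$. Hence
$\|r_n\|_\infty\le C\|r_n\|_p^{1/2}\le C\e^{-c\sqrt n}$.

In a greedy step $|w_n|\le\|r_n\|_\infty$, since otherwise $r_n-w_n$
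is outer and $g_{n+1}=0$. So $a_{n+1}\le2\|r_n\|_\infty$, and the
bound for $c_n=a_n+w_n$ follows.
\end{proof}

\begin{remark*}
No search over the disk is needed. Choose $h$ with
$2h^2T(r_n,h)\ge\Phi(r_n)$, which uses only the distribution of
$|r_n|$, and draw $w_n$ uniformly on the circle of radius $h$. Then
\eqref{drop} holds in conditional expectation. Since $x/\log(K/x)$ is
convex on $(0,K)$, the bounds of Theorem~\ref{main} hold for
$(\mathbb E\|f-U_n\|_2^2)^{1/2}$.

One may also keep $z_n=0$ whenever it satisfies~\eqref{greedy}.
By~\eqref{levels}, this happens as soon as the geometric mean of
$|r_n|^2$ is at least $1/(2\e)$ times its arithmetic mean. So the
point has to move only when the classical step is inefficient.
\end{remark*}

\subsection{Functions of infinite energy}

Fix $p\in(1,2)$ and set $\Lambda(r)^p=\sup_hh^p\,T(r,h)$. Then
\begin{equation}\label{weak}
\bigl|\{|r|>t\}\bigr|\le T(r,t/\e)\le(\e\Lambda(r)/t)^p .
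\end{equation}
An unwinding is \emph{$p$-greedy} if each step is balanced at a level
$h_n$ with $2h_n^p\,T(r_n,h_n)\ge\Lambda(r_n)^p$.

\begin{theorem}\label{allp}
Let $1<p<2$, $p<q<\infty$ and $1<s<q$. Any $p$-greedy unwinding of
$f\in\hardy q$ satisfies $\|f-U_n\|_s\le C\e^{-c\sqrt n}\|f\|_q$, with
$C,c>0$ depending only on $p$, $q$ and $s$.
\end{theorem}

\begin{proof}
Let $\|f\|_q=1$, $T_n=T(r_n,h_n)$ and $\beta_n=1-|v_{n+1}(0)|^2$. As
$T(r_n,\e^2h_n)\ge T_n-2$, the choice of $h_n$ gives
$\e^{2p}(T_n-2)\le2T_n$. So $T_n\le3$, and Lemma~\ref{balanced} gives
$\beta_n\ge T_n/4$.

Fix $m$ and let $\Lambda=\Lambda(r_m)$; this is bounded
by~\eqref{projection}. We count the $n\ge m$ with
$\Lambda(r_n)>\Lambda/2$. For these, $h_n^pT_n\ge\Lambda^p/8$. Since
$T_n\le3$ and $T_n\le Ch_n^{-q}$, the levels $h_n$ lie in
$O(\log(2+1/\Lambda))$ intervals of the form $[h,2h]$.

Suppose that $L$ of these indices have their level in $[h,2h]$. For
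each of them $\beta_n\ge\beta=\Lambda^p/(32(2h)^p)$. Summing over
these indices, set
$$\varphi=\sum_n\frac{\beta}{\beta_n}\,\frac{g_{n+1}}{a_{n+1}}.$$
By Lemma~\ref{structure},
\begin{equation*}
\|\varphi\|_2^2\le L\beta,\qquad\|\varphi\|_\infty\le2L,\qquad
\sca{R_m,\varphi}=\beta\sum_na_{n+1}\ge hL\beta .
\end{equation*}
Split $R_m$ at the height $t=h\sqrt L$ and use~\eqref{weak}:
\begin{equation*}
hL\beta\le C(\Lambda^pt^{2-p}L\beta)^{1/2}+CL\Lambda^pt^{1-p}
\le C'hL\beta\bigl(L^{-p/4}+L^{(1-p)/2}\bigr).
\end{equation*}
Hence $L$ is bounded. So the value $\Lambda$ is halved within
$O(\log(2+1/\Lambda))$ steps.

It follows that, for $\varepsilon<1/2$, there is
$m\le C\log^2(1/\varepsilon)$ with $\Lambda(r_m)\le\varepsilon$. Then
$\|R_m\|_1\le C\varepsilon$ by~\eqref{weak}, and $\|R_m\|_q\le C_q$.
So $\|R_m\|_s\le C\varepsilon^\theta$ for some $\theta>0$. The same
bound holds for $R_n=H_{zu_n}R_m$, for all $n\ge m$.
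\end{proof}

\section{The upper half plane and several variables}

\subsection{An affine-covariant unwinding}

Since we choose a value rather than a point, the base point can be
sent to infinity. In this subsection the norms, $T$ and $\Phi$ refer
to Lebesgue measure on $\mathbb R$.

\begin{lemma}\label{line}
Let $f\in\hardy2(\mathbb R)$ and $c\ne0$. The inner factor $v$ of
$f-c$ can be normalized so that $1-v\in\hardy2(\mathbb R)$. Then
$$f=c(1-v)+vf_1,\qquad vf_1=H_vf.$$
The mean of $\|c(1-v)\|_2^2$ over the circle $|c|=h$ is
$2h^2\,T(f,h)$.
\end{lemma}

\begin{proof}
Let $\psi(\zeta)=\log|1-\zeta|+\Re\zeta$. Then
$\psi(\zeta)\le|\zeta|^2/2$, and $\psi(\zeta)=O(|\zeta|^2)$ near~0.
Let $k_y(x)=y^2/(x^2+y^2)$. Poisson's formula gives
\begin{equation*}
\pi y\log\frac1{|v(\mi y)|}
=\int\psi(f/c)\,k_y\,\dif x-\pi y\,\psi\bigl(f(\mi y)/c\bigr).
\end{equation*}
As $y\to\infty$, $k_y$ increases to~1, and $y|F(\mi y)|^2\to0$ for
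every $F\in\hardy2(\mathbb R)$. So the left side tends to
$I=\int\psi(f/c)\,\dif x$, and $0\le I<\infty$. Consequently
\begin{equation*}
\int|v-v(\mi y)|^2k_y\,\dif x=\pi y\bigl(1-|v(\mi y)|^2\bigr)\to2I .
\end{equation*}
Normalize $v$ so that $v(\mi y)\to1$ along a subsequence. Fatou's
lemma gives $1-v\in L^2$, hence $1-v\in\hardy2(\mathbb R)$. The last
integral equals $\int|1-v|^2k_y\,\dif x-\pi y|1-v(\mi y)|^2$, so
$\|1-v\|_2^2=2I$. By~\eqref{cartan}, the mean of $I$ over $|c|=h$ is
$T(f,h)$.

The function $f_1=c+(f-c)/v=(f-c(1-v))/v$ is in the Smirnov class and
in $L^2$, hence in $\hardy2(\mathbb R)$. Finally
$\cnj v(1-v)=-\cnj{(1-v)}$, so $H_v(1-v)=0$.
\end{proof}

Iterating Lemma~\ref{line} gives an orthogonal expansion
\begin{equation*}
f=\sum_{k<n}c_k(u_k-u_{k+1})+u_nf_n,\qquad u_nf_n=H_{u_n}f .
\end{equation*}
We call it greedy if $\|c_n(1-v_{n+1})\|_2^2\ge\Phi(f_n)$ for all $n$,
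which can always be arranged. Translations and dilations of $f$ carry
greedy expansions to greedy expansions.

\begin{theorem}
If $f\in\hardy p(\mathbb R)\cap\hardy q(\mathbb R)$ with
$1<p<2<q<\infty$, then any greedy expansion satisfies
$\|f_n\|_2\le C\e^{-c\sqrt n}(\|f\|_p+\|f\|_q)$, with $C,c>0$
depending only on $p$ and $q$.
\end{theorem}

\begin{proof}
Let $\|f\|_p+\|f\|_q=1$. By~\eqref{projection} and~\eqref{levels}, the
levels outside $[\kappa,1/\kappa]$ contribute at most
$C(\kappa^{2-p}+\kappa^{q-2})$ to $\|f_n\|_2^2$. This is at most
$\|f_n\|_2^2/2$ when $\kappa$ is a small multiple of a suitable power
of $\|f_n\|_2$. So
$\Phi(f_n)\ge\gamma\|f_n\|_2^2/\log(\e/\|f_n\|_2)$, and we conclude as
in Theorem~\ref{main}.
\end{proof}

\subsection{Several variables}

Let $G$ be a compact abelian group with totally ordered dual, and let
$\hardy p(G)$ consist of the $L^p$ functions with nonnegative
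spectrum. This covers $\mathbb T^d$ with a half-space of frequencies,
and almost periodic functions. We use two facts.
\begin{itemize}
\item[--] Every $F\in\hardy2(G)$ with nonzero mean factors as $vF_1$,
where $v\in\hardy\infty(G)$, $|v|=1$, $F_1\in\hardy2(G)$ and
$\int F_1=\exp\int\log|F|$ (\cite{HL}, \cite[Ch.~8]{rudin2}).
\item[--] The projection $H'$ on the strictly positive frequencies is
bounded on $L^q(G)$, $1<q<\infty$, with a bound independent of $G$ and
of the order~\cite{BG}.
\end{itemize}
In particular every real function in $L^q(G)$ is the real part of a
function in $\hardy q(G)$. Greedy unwindings are defined as on the
torus, with $w_n\ne0$ and with the mean in place of the value at~0.

\begin{theorem}
Any greedy unwinding of $f\in\hardy q(G)$, $2<q<\infty$, satisfies
$\|f-U_n\|_2\le C\e^{-c\sqrt n}\|f\|_q$, with $C,c>0$ depending only
on $q$.
\end{theorem}

\begin{proof}
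Lemma~\ref{structure} holds with $u_nH'\cnj{u}_n$ in place of
$H_{zu_n}$. The existence of balanced steps and the inequalities of
Lemma~\ref{balanced} use only the factorization and~\eqref{cartan}.
The proof of Theorem~\ref{main}(1) is then unchanged.
\end{proof}

Here the $u_n$ are inner in the half-space sense. The polydisk, which
has no such factorization, is studied in~\cite{CP2}.

\section{A function that unwinds slowly}

\begin{theorem}\label{lower}
Let $s\ge0$ be an integer. For every large $n$ there is a rational
function $f\in\hardy\infty$ with $\|f\|_{C^s(\mathbb T)}\le1$, such
that every unwinding of $f$ satisfies
$$\|f-U_n\|_2\ge\exp\bigl(-C_s\sqrt n\,\log^{3/2}n\bigr).$$
\end{theorem}

The function is a sum of $J$ distant pieces with very different
amplitudes. A step has an appreciable effect on at most one piece, so
some piece is affected at most $n/J$ times. Each piece encodes all the
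ways of evading that many steps.

Throughout this section $n$ is large, and
\begin{equation*}
J=\bigl\lceil\sqrt{n\log n}\,\bigr\rceil,\quad
M=2\lfloor n/J\rfloor+1\le\sqrt n,\quad \eta=n^{-3},\quad
\rho=n^{-50}.
\end{equation*}
We map the disk to the upper half plane, sending 0 to $\mi$. Thus
$a_k=f_k(\mi)$, and norms refer to the measure
$\dif x/(\pi(1+x^2))$.

\subsection{A game of evasion}

The following is an easy relative of Conway's angel
problem~\cite{conway}. Let
$\Gamma=\{\zeta\in n^{-4}\mathbb Z[\mi]:|\zeta|\le n^3\}$. A
\emph{position} is a pair $(\omega,Z)$ with $\omega\in\Gamma$,
$Z\subset\Gamma$ and $\dist(\omega,Z)\ge\eta$. A \emph{move} leads
from one position to another, in one of two ways:
\begin{itemize}
\item[--] $\omega$ is replaced by $\omega'$, where
$|\omega'-\omega|\le\frac12\min\{1,\dist(\omega,Z)\}$ (the \emph{null
move} $\omega'=\omega$ is allowed);
\item[--] one point is added to $Z$.
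\end{itemize}
There are at most $n^{15}$ moves from any position.

\begin{lemma}\label{game}
Suppose that points $\zeta_1,\dots,\zeta_M\in\Gamma$ are announced one
at a time. Starting from $(0,\emptyset)$, one can add each of them to
$Z$ before the next is announced, using $O(M\log n)$ moves in all.
\end{lemma}

\begin{proof}
We follow a polygonal line with vertices $b_0=0$ and
$b_k=b_{k-1}+\e^{\mi\alpha_k}$, where $|\alpha_k|\le\pi/3$. When
$\zeta_k$ is announced, choose $\alpha_k$ so that
\begin{equation*}
\dist\bigl([b_{k-1},b_k],\zeta_l\bigr)\ge n^{-2}\quad(l<k),\qquad
|b_k-\zeta_l|\ge n^{-1}\quad(l\le k).
\end{equation*}
Since $|b_{k-1}-\zeta_l|\ge n^{-1}$ for $l<k$, each condition excludes
a set of angles of measure $O(1/n)$. As $M\le\sqrt n$, a choice
exists.

Let $d(b)=\min\{1,\dist(b,Z)\}$, with
$Z=\{\zeta_1,\dots,\zeta_{k-1}\}$. Walk along $[b_{k-1},b_k]$,
advancing by $d(b)/4$ from each point $b$ (by less at the last step),
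and round the points visited to the nearest point of $\Gamma$. Since
$d\ge n^{-2}$ on the segment, these are legal moves. Then add
$\zeta_k$ to $Z$.

This takes at most $2+5\int|\dif b|/d(b)$ moves. The integral is at
most~1, plus $O(\log n)$ for each $\zeta_l$ within distance~1 of the
segment. As $\Re(b_k-b_{k-1})\ge1/2$, each $\zeta_l$ is that close to
a bounded number of segments.
\end{proof}

Let $D=O(\sqrt{n\log n})$ be an integer bounding this number of moves
together with $M$ additional null moves.

\subsection{Construction of the function}

Consider the tree whose nodes $\nu$ are the sequences of at most $D$
moves from $(0,\emptyset)$. Let $(\omega_\nu,Z_\nu)$ be the position
reached, and let $\hat\nu$ be the parent of $\nu$. Set $t_j=n^{-10j}$
and $\ell=t_J^4$. To a node $\nu$ of depth $d$ we attach the half disk
\begin{equation*}
Q_\nu=\{z:\Im z\ge0,\ |z-x_\nu|\le\ell_\nu\},\qquad
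\ell_\nu=\rho^{2d}\ell .
\end{equation*}
The centers are real. The root has center~0, and the children of $\nu$
have centers within $\ell_\nu/4$ of $x_\nu$, at least
$n^{-16}\ell_\nu$ apart. Except at the root, let
\begin{equation*}
\phi_\nu(z)=\frac{\mi y_\nu}{z-x_\nu+\mi y_\nu},\qquad
y_\nu=\ell_\nu/\rho=\rho\,\ell_{\hat\nu}.
\end{equation*}
For $\Im z\ge0$ we have $|\phi_\nu(z)|\le\min\{1,y_\nu/|z-x_\nu|\}$,
and $|\phi_\nu-1|\le\rho$ on $Q_\nu$. Define
\begin{equation*}
F=\sum_\nu(\omega_\nu-\omega_{\hat\nu})\phi_\nu,\qquad
\Sigma=\sum_\nu|\phi_\nu| .
\end{equation*}

\begin{lemma}\label{tree}
In the closed upper half plane, $\Sigma(z)\le n$, and
$\Sigma(z)\le\ell/|z|$ if $|z|>\ell$. For every node $\nu$,
$\dist(F(z),Z_\nu)\ge\eta/3$ on $Q_\nu$.
\end{lemma}

\begin{proof}
A node $\nu$ has at most $n^{15k}$ descendants $\nu'$ lying $k$
generations below it. They satisfy $y_{\nu'}=\rho^{2k-1}\ell_\nu$ and
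$|x_{\nu'}-x_\nu|\le\ell_\nu/2$. So, if $z\notin Q_\nu$, the strict
descendants of $\nu$ contribute at most
\begin{equation}\label{descendants}
3n^{15}\rho\,\ell_\nu/|z-x_\nu|
\end{equation}
to $\Sigma(z)$. At the root, this settles the case $|z|>\ell$.

Otherwise, the nodes whose half disk contains $z$ form a branch from
the root to some node $\mu$. Call $\nu$ a side node if it is not on
this branch but its parent is. There are at most $Dn^{15}$ side nodes,
and every other node off the branch descends from one of them. All
side nodes, except at most one child $\mu'$ of $\mu$, satisfy
$|z-x_\nu|\ge n^{-16}\ell_{\hat\nu}/2$, hence
$|\phi_\nu(z)|\le2n^{16}\rho$. With~\eqref{descendants}, the nodes off
the branch other than $\mu'$ contribute at most $5Dn^{31}\rho$ to
$\Sigma(z)$. So $\Sigma(z)\le D+2\le n$.

Along the branch $|\phi_\nu(z)-1|\le\rho$, and the coefficients
telescope. Therefore
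\begin{equation*}
\bigl|F(z)-\omega_\mu-(\omega_{\mu'}-\omega_\mu)\phi_{\mu'}(z)\bigr|
\le n^{-10},
\end{equation*}
where the term in $\mu'$ may be absent. The rules of the game give
$\dist(F(z),Z_\mu)\ge\eta/2-n^{-10}$. Finally $Z_\nu\subset Z_\mu$ for
every $\nu$ on the branch.
\end{proof}

Our function is
\begin{equation*}
f(z)=\sum_{j=1}^Jt_j\,F(z-j/J).
\end{equation*}
Let $V_j=\{z:\Im z\ge0,\ |z-j/J|\le1/(2J)\}$. Lemma~\ref{tree} gives
\begin{equation}\label{size}
\|f\|_2^2\le\ell,\qquad|f(\mi)|\le\ell,\qquad
|f(z)-t_jF(z-j/J)|\le\ell\quad\text{on }V_j .
\end{equation}

Now fix any unwinding of $f$. By induction, each $f_k$ is rational and
bounded on the closed upper half plane, and each $v_{k+1}$ is a finite
Blaschke product. In the lower half plane $1/v_{k+1}$ is analytic and
of modulus at most~1. So passing from $f_k$ to
$f_{k+1}=(f_k-c_k)/v_{k+1}$ creates no pole and increases no residue
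in modulus. The poles of $f$ are simple. Hence
\begin{equation*}
f_k(z)=\text{constant}+\sum_{j,\nu}\sigma_{j,\nu}\,\phi_\nu(z-j/J),
\qquad|\sigma_{j,\nu}|\le t_j/2,
\end{equation*}
and Lemma~\ref{tree} gives, for all $k$ and $j$,
\begin{equation}\label{apriori}
|r_k|\le nt_j\quad\text{on }V_j .
\end{equation}

We also need to know when a Blaschke product is almost constant.

\begin{lemma}\label{flat}
Let $B$ be a finite Blaschke product, and let $\Im z,\Im z'\ge0$ and
$\Im z_0>0$. Suppose that
$|z_0-\cnj\xi|\le K\min\{|z-\cnj\xi|,|z'-\cnj\xi|\}$ for every zero
$\xi$ of $B$. Then
\begin{equation*}
|B(z)-B(z')|\le K^2\,\frac{|z-z'|}{\Im z_0}\,\log\frac1{|B(z_0)|}.
\end{equation*}
In particular, if $|B|\ge n^{-6}$ on $Q_\nu$, then $B$ oscillates by
at most $\rho$ on the half disk of each child of $\nu$.
\end{lemma}

\begin{proof}
For $b(z)=(z-\xi)/(z-\cnj\xi)$,
\begin{equation*}
|b(z)-b(z')|=\frac{2\Im\xi\,|z-z'|}{|z-\cnj\xi|\,|z'-\cnj\xi|},\qquad
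\frac{4\Im\xi\,\Im z_0}{|z_0-\cnj\xi|^2}=1-|b(z_0)|^2
\le2\log\frac1{|b(z_0)|}.
\end{equation*}
Summing over the zeros gives the first assertion. For the second, take
$z_0=x_\nu+\mi\ell_\nu/2$ and $K=3$; the bound obtained is
$216\rho^2\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

Say that step $k$, $0\le k<n$, is \emph{active} for $j$ if
$n^{-6}t_j<a_{k+1}\le n^2t_j$. These ranges are disjoint, so some $j$
has at most $n/J$ active steps. Fix this $j$, write $t=t_j$, and
translate all the $Q_\nu$ by $j/J$. By Lemma~\ref{tree}
and~\eqref{size},
\begin{equation}\label{omit}
\dist(f/t,Z_\nu)\ge\eta/4\quad\text{on }Q_\nu .
\end{equation}

We play the game of Lemma~\ref{game}, going down the tree, so that the
following holds for $k=0,\dots,n$.
\begin{quote}
$(*)$ At the current node $\nu$ there is $\zeta\in Z_\nu$ with
$|U_k/t-\zeta|\le\varepsilon_k$ on $Q_\nu$.
\end{quote}
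Here $\varepsilon_0=n^{-6}$, and $\varepsilon_{k+1}-\varepsilon_k$ is
$4n^{-4}$ for an active step and $2n^{-6}$ otherwise. Thus
$\varepsilon_k\le\eta/8$ for all $k\le n$. By~\eqref{omit}, $(*)$
implies
\begin{equation}\label{survive}
|f-U_k|\ge t\eta/8\quad\text{on }Q_\nu ;
\end{equation}
in particular the unwinding has not stopped. To obtain $(*)$ for
$k=0$, announce the point~0 and use~\eqref{size}. Assume now that
$(*)$ holds for some $k<n$.

\smallskip\emph{Small steps.} If $a_{k+1}\le n^{-6}t$, then
$|g_{k+1}|\le2n^{-6}t$ by~\eqref{term}. We keep $\nu$ and $\zeta$.

\smallskip\emph{Large steps.} Let $a_{k+1}>n^2t$. By~\eqref{term}
and~\eqref{size}, $a_{k+1}^2-|w_k|^2\le\ell$. Hence
\begin{equation*}
|w_k|>nt\qquad\text{and}\qquad
\log\frac1{|v_{k+1}(\mi)|}\le\frac{\ell}{a_{k+1}^2}.
\end{equation*}
By~\eqref{apriori}, $r_k-w_k$ has no zero in $V_j$, and so neither has
$v_{k+1}$. For $z\in Q_\nu$, Lemma~\ref{flat} applies with
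$z'=z_0=\mi$ and $K=1+6J\le n$. It gives
\begin{equation*}
|g_{k+1}(z)|\le a_{k+1}|v_{k+1}(z)-v_{k+1}(\mi)|
\le2n^2\ell/a_{k+1}\le2n^{-6}t .
\end{equation*}
Again we keep $\nu$ and $\zeta$.

\smallskip\emph{Active steps.} Here $|w_k|\le a_{k+1}\le n^2t$. Let
$S=U_k+w_ku_k$, so that
\begin{equation*}
f-S=u_{k+1}f_{k+1}\qquad\text{and}\qquad U_{k+1}=S+a_{k+1}u_{k+1}.
\end{equation*}
On $Q_\nu$ we have $|U_k|\le|f|+|r_k|\le2nt$. So $S/t$ and $U_{k+1}/t$
are at most $3n^2$ in modulus there, and their values can be rounded
to $\Gamma$.

By~\eqref{survive} and~\eqref{apriori},
$|u_k|=|f-U_k|/|r_k|\ge n^{-6}$ on $Q_\nu$. Make a null move. By
Lemma~\ref{flat}, $u_k$ oscillates by at most $\rho$ on the new half
disk. So $S/t$ stays there within $\varepsilon_k+2n^{-4}$ of a point
$\zeta'\in\Gamma$. Announce $\zeta'$, and play until it belongs to
$Z$.

On the half disk reached, \eqref{omit} gives $|f-S|\ge t\eta/8$, and
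\eqref{apriori} gives $|f_{k+1}|\le2n^2t$. So $|u_{k+1}|\ge n^{-6}$
there. After another null move, Lemma~\ref{flat} shows that
$U_{k+1}/t$ stays within $\varepsilon_k+4n^{-4}$ of a point
$\zeta''\in\Gamma$. Announce $\zeta''$, and play until it belongs to
$Z$. This gives $(*)$ for $k+1$.

\smallskip
At most $M$ points are announced, and at most $M$ extra null moves are
made. So the play stays within depth $D$. By~\eqref{survive},
$|f-U_n|\ge t_J\eta/8$ on an interval of length $2\rho^{2D}\ell$
contained in $[0,2]$. Hence
\begin{equation*}
\|f-U_n\|_2\ge\exp\bigl(-C(J+D)\log n\bigr)
\ge\exp\bigl(-C'\sqrt n\,\log^{3/2}n\bigr).
\end{equation*}

Finally, $f$ is a sum of at most $Jn^{16D}$ terms. Carried back to the
circle, each has $C^s$ norm at most $C_s(\rho^{2D}\ell)^{-s}$. So
$\|f\|_{C^s}\le\exp(C_s\sqrt n\log^{3/2}n)$, and dividing $f$ by this
number proves the theorem.\qed

\section{Explicit unwindings}\label{examples}

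The first two examples show that the point has to move, and the third
that some integrability is needed.

Let $f=\sum b_kz^k\in\hardy2$, with $b_k$ positive and decreasing. The
function $(1-z)\sum_kb_{n+k}z^k$ has positive real part, so
$\sum_kb_{n+k}z^k$ is outer. Hence the classical unwinding of $f$ is
its Taylor series (other such functions are given in~\cite{CSW}). For
$b_k=(k+1)^{-\alpha}$, $\alpha>1$, the classical error is of order
$n^{1/2-\alpha}$, while the greedy error is $O(\e^{-c\sqrt n})$.

Next let $f$ be outer, with modulus~1 on one half of the circle and
$\varepsilon$ on the other. In the classical unwinding
$|f_{k+1}|\le|f_k|+a_k$ on $\mathbb T$. So $a_0=\sqrt\varepsilon$ and
$$a_{k+1}^2\le(\varepsilon+a_0+\dots+a_k)(1+a_0+\dots+a_k).$$
For fixed $n$ it follows that $U_n\to0$ and $\|f-U_n\|_2\to1/\sqrt2$
as $\varepsilon\to0$. So the classical expansion has no uniform rate
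on the unit ball of $\hardy\infty$.

Finally let $f=1/(1-z)$, which belongs to $\hardy q$ for all $q<1$.
Subtracting a constant and removing an inner factor both preserve the
form $(\alpha+\beta z)/(1-z)$ with $|\alpha+\beta|=1$. Hence, for
every unwinding and every $n$,
$$|f-U_n|=1/|1-z|\quad\text{on }\mathbb T.$$
So Theorem~\ref{allp} has no analogue for $q<1$. We leave the case
$q=1$ open, as well as the need for the logarithm in
Theorem~\ref{lower}.

\begin{thebibliography}{99}

\bibitem{BG} E.~Berkson and T.~A.~Gillespie, \emph{The generalized
M.~Riesz theorem and transference}, Pacific J. Math. 120 (1985),
279--288.

\bibitem{CP} R.~R.~Coifman and J.~Peyri\`ere, \emph{Phase unwinding,
or invariant subspace decompositions of Hardy spaces},
arXiv:1707.04844.

\bibitem{CP2} R.~R.~Coifman and J.~Peyri\`ere, \emph{Blaschke products
and unwinding in higher dimensions}, arXiv:2603.07258.

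\bibitem{CS} R.~R.~Coifman and S.~Steinerberger, \emph{Nonlinear phase
unwinding of functions}, arXiv:1508.01241.

\bibitem{CSW} R.~R.~Coifman, S.~Steinerberger and H.-T.~Wu,
\emph{Carrier frequencies, holomorphy and unwinding},
arXiv:1606.06475.

\bibitem{conway} J.~H.~Conway, \emph{The angel problem}, in Games of
No Chance, Cambridge University Press, 1996.

\bibitem{hayman} W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon
Press, 1964.

\bibitem{HL} H.~Helson and D.~Lowdenslager, \emph{Prediction theory
and Fourier series in several variables}, Acta Math. 99 (1958),
165--202.

\bibitem{LNX} M.~Lukianchikov, V.~Nazarchuk and C.~Xue,
\emph{Iterative variable-Blaschke factorization}, arXiv:1810.01458.

\bibitem{nahon} M.~Nahon, \emph{Phase evaluation and segmentation},
Ph.D. thesis, Yale University, 2000.

\bibitem{qian} T.~Qian, \emph{Intrinsic mono-component decomposition
of functions: an advance of Fourier theory}, Math. Methods Appl. Sci.
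33 (2010), 880--891.

\bibitem{QW} T.~Qian and Y.-B.~Wang, \emph{Adaptive Fourier series---a
variation of greedy algorithm}, Adv. Comput. Math. 34 (2011),
279--293.

\bibitem{QWQW} T.~Qian, Y.~Wu, W.~Qu and Y.~Wang, \emph{Selecting the
optimal parameters results in double interpolation: double AFD},
arXiv:2604.23358.

\bibitem{rudin1} W.~Rudin, \emph{A generalization of a theorem of
Frostman}, Math. Scand. 21 (1967), 136--143.

\bibitem{rudin2} W.~Rudin, \emph{Fourier Analysis on Groups},
Interscience, 1962.

\end{thebibliography}

\end{document}
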